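\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\title[A Short Proof of Diffeomorphism Finiteness]{A Short Proof of Diffeomorphism Finiteness for Non-Collapsed Ricci Flows on K\"ahler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fluck's diffeomorphism finiteness theorem for non-collapsed Ricci flows on K\"ahler surfaces. The neck decomposition and its sharp content estimates are replaced by an induction on the order of the group of a flat cone, in which a new time slice is chosen at each step. The argument also shows that no exceptional set of times is needed.
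\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cheeger \cite{Ch}, closed manifolds with bounded curvature, bounded diameter and volume bounded below have finitely many diffeomorphism types. In dimension four, much less information about the curvature is enough. Anderson and Cheeger \cite{AC} followed the concentration of curvature through a finite tree of bubbles joined by almost flat necks. Cheeger and Naber \cite{CN} used such a tree to prove finiteness under a bound on the Ricci curvature alone, and Jiang \cite{J} treated Ricci flows with bounded scalar curvature. For flows with no curvature bound, the natural framework is Bamler's structure theory \cite{B1,B2,B3}, in which collapsing is measured by the pointed Nash entropy and metric balls are replaced by $P^*$-parabolic balls. In this framework Fluck \cite{F} recently proved a local finiteness theorem for K\"ahler surfaces, valid outside a small set of times.

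The purpose of this article is to give a short proof of Fluck's theorem. We obtain it in the following stronger form.

\begin{Theorem}[Finite Diffeomorphism Type]\label{thm:main}
For every $Y<\infty$ there is $C(Y)<\infty$ with the following property. Suppose that $(M^4,(g_t)_{t\in[-10,10]})$ is a K\"ahler Ricci flow on a closed surface and that $\N_{x_0,0}(1)\ge -Y$. Then for every $t\in[-1,1]$ there is an open set $\Omega_t\subseteq M$, belonging to one of $C(Y)$ diffeomorphism types, such that
\[
P^*_t(x_0,0;1)\subseteq\Omega_t\subseteq P^*_t(x_0,0;2,2,2).
\]
\end{Theorem}

\begin{Remark}
In \cite[Theorem 1.1]{F} this is proved for $t$ outside a set $K$ with $|K|<\epsilon$, with $C(Y,\epsilon)$ types and with outer set $P^*_t(x_0,0;\Lambda(Y),2,2)$. Theorem \ref{thm:main} gives that statement with $K=\emptyset$ and $\Lambda=2$. We do not reprove the annular decomposition or the sharp Minkowski estimate of \cite[Theorems 1.2 and 1.4]{F}.
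\end{Remark}

The proof in \cite{F} describes all bubbles on a single time slice. To count them, it decomposes spacetime into annular and body regions satisfying a sharp estimate $\sum r_i^2\le C$, using nested coverings by four types of balls in the manner of \cite{JN}. A related decomposition is due to Fang and Li \cite{FL}.

Our starting point is that the manifold $M$ does not change with time, so different bubbles may be examined at different times. We call the region enclosed by an almost flat neck modeled on $\R^4/\Gamma$ a \emph{cap} of order $|\Gamma|$. Bamler's quantitative stratification, which is not sharp, already shows that at most times every point is the center of a cap of definite size. Inside a cap of order $m$ we pick two such times, well apart. If centers of order at least $m$ occur at both, then the cap can be exchanged for a diffeomorphic one of half the size. This cannot go on forever, so we reach a cap and a time at which only smaller orders occur. By induction on $m$, every cap carries an auxiliary metric with bounded geometry and bounded volume, and Cheeger's theorem finishes the proof.

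Several ideas come from earlier work. The exclusion of small cylinders in Lemma \ref{lem:flat}, which is our only essential use of the K\"ahler condition, is Fluck's \cite[Lemma 4.1]{F}. We reprove it along his lines, deforming a holomorphic sphere as in \cite{CCD}. The alternative between two pinched times and a drop in entropy is a rudimentary form of the classification of balls in \cite[Section 4]{F}. Induction over bubbles and the comparison of overlapping necks go back to \cite{AC} and \cite[Section 8]{CN}. A containment problem like the one in Lemma \ref{lem:cap} is treated by other means in \cite{FH}. No result of \cite{F,FH,FL} is used, and the results we quote about Ricci flow are general facts which say nothing about topology.

Section \ref{sec:prelim} states these facts. Section \ref{sec:caps} constructs caps, Section \ref{sec:compare} compares and replaces them, and Section \ref{sec:induction} carries out the induction. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

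\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All Ricci flows $(M,(g_t)_{t\in I})$ satisfy $\partial_tg_t=-2Rc$ on a closed connected manifold of real dimension four. A flow is K\"ahler if all $g_t$ are K\"ahler for one complex structure. Constants $C,c$ are universal unless their dependence is indicated. The letter $\Gamma$ denotes a finite subgroup of $O(4)$ acting freely on $S^3$. We write $g_\Gamma$ for the flat metric on $\R^4/\Gamma$, and
\[
A(a,b)=A_\Gamma(a,b)=\{z\in\R^4/\Gamma : a\le|z|\le b\}.
\]

\subsection{Conjugate Heat Kernels}
For $p=(x,t)$ and $s=t-\tau<t$, let $\nu_{p;s}=(4\pi\tau)^{-2}e^{-f}dg_s$ be the conjugate heat kernel measure, with $\nu_{p;t}=\delta_x$. The pointed Nash entropy is $\N_p(\tau)=\int f\,d\nu_{p;s}-2$. We abbreviate
\[
W_s(p,q)=d_{W_1}^{g_s}(\nu_{p;s},\nu_{q;s}),
\]
which satisfies the triangle inequality in $p,q$. The $P^*$-parabolic neighborhoods are
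\[
P^*(p;a,T^-,T^+)=\{q\in M\times[t-T^-,t+T^+] : W_{t-T^-}(p,q)<a\}
\]
and $P^*(p;r)=P^*(p;r,r^2,r^2)$. A subscript denotes a time slice. For $\phi\in C^\infty(M)$ we have $\frac{d}{ds}\int\phi\,d\nu_{p;s}=-\int\Delta\phi\,d\nu_{p;s}$, and hence
\begin{equation}\label{eq:duhamel}
\Big|\phi(x)-\int\phi\,d\nu_{p;s}\Big|\le(t-s)\sup_{M\times[s,t]}|\Delta\phi|.
\end{equation}
The maximum principle gives $R(\cdot,s)\ge-2/(s-\inf I)$.

\begin{Proposition}\label{prop:heat}
Let $p=(x,t)$, $q=(y,t')$ and $s<t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \cite[Lemma 2.7]{B1} $W_\theta(p,q)$ is non-decreasing in $\theta$. In particular $W_\theta(p,q)\le d_{g_t}(x,y)$ if $t'=t$.
\item \cite[Corollary 3.8]{B1} $\iint d_{g_s}^2\,d\nu_{p;s}\,d\nu_{p;s}\le C(t-s)$.
\item \cite{HN} If $\bar\phi=\int\phi\,d\nu_{p;s}$, then $\int(\phi-\bar\phi)^2d\nu_{p;s}\le2(t-s)\int|\nabla\phi|^2d\nu_{p;s}$.
\item \cite[Proposition 5.2, Corollary 5.11]{B1} $\N_p(\tau)$ is non-increasing and tends to $0$ as $\tau\to0$. If $R(\cdot,s)\ge-R_0$ with $R_0\ge0$, then $\frac{d}{d\tau}\N_p\ge-\frac2\tau-R_0$ for $\tau\le t-s$, and for $s<\theta\le\min\{t,t'\}$,
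\[
\N_q(t'-s)\ge\N_p(t-s)-\Big(\frac{2}{\theta-s}+R_0\Big)^{1/2}W_\theta(p,q)-2\log\frac{t'-s}{\theta-s}.
\]
\item \cite[Theorem 7.1]{B1} If $[t-2r^2,t]\subseteq I$, then $\nu_{p;t-r^2}$ has density at most $Cr^{-4}e^{-\N_p(r^2)}$.
\item \cite[Theorem 9.8]{B1} If $[t-(a+1)r^2,t]\subseteq I$, then each time slice of $P^*(p;ar,ar^2,ar^2)$ has volume at most $C(a)r^4$.
\end{enumerate}
\end{Proposition}

We use (a) freely from now on.

\subsection{Integral Almost Properties}
We recall the notions of \cite[Section 5]{B3}, which we use only through the three theorems below.

\begin{Definition}
Let $p=(x,0)$ and $[-\delta^{-1},0]\subseteq I$. Put $I_\delta=[-\delta^{-1},-\delta]$, and let $\iint$ denote integration over $M\times I_\delta$ against $d\nu_{p;s}\,ds$. The point $p$ is
\begin{enumerate}
\item \emph{$(\delta,1)$-selfsimilar} if $\iint\tau|Rc+\nabla^2f-\frac{g}{2\tau}|^2\le\delta$ and, at all times $s\in I_\delta$, both $R\ge-\delta$ and $\int|\tau(R+2\Delta f-|\nabla f|^2)+f-4-\N_p(1)|\,d\nu_{p;s}\le\delta$;
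\item \emph{$(\delta,1)$-static} if $\iint|Rc|^2\le\delta$ and, at all times $s\in I_\delta$, both $R\ge-\delta$ and $\int R\,d\nu_{p;s}\le\delta$;
\item \emph{$(\delta,1)$-split} if some function $v$ has $\iint|(\partial_s-\Delta)v|\le\delta$ and $\iint\big||\nabla v|^2-1\big|\le\delta$ (this is Bamler's weak splitting of one line);
\item \emph{$(\delta,1)$-symmetric} if it satisfies (1) and at least one of (2) and (3), and in addition $[-\delta^{-1},\delta^{-1}]\subseteq I$.
\end{enumerate}
The properties at other times and scales $r$ are defined by translation and parabolic rescaling.
\end{Definition}

\begin{Theorem}[{\cite[Propositions 7.1 and 10.1]{B3}}]\label{thm:pinch}
Given $Y<\infty$ and $\kappa,\epsilon>0$, there is $\delta>0$ such that the following hold for $p=(x,t)$ with $\N_p(r^2)\ge-Y$ and $[t-\delta^{-1}r^2,t]\subseteq I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\N_p(\delta r^2)-\N_p(\delta^{-1}r^2)\le\delta$, then $p$ is $(\epsilon,r)$-selfsimilar.
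\item If $p$ and $q=(y,t')$ are $(\delta,r)$-selfsimilar, $\kappa r^2\le t'-t\le\kappa^{-1}r^2$, and $W_{t-\kappa^{-1}r^2}(p,q)\le\kappa^{-1}r$, then $p$ is $(\epsilon,r)$-static.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[Proposition 11.2 with $k=0$]{B3}}]\label{thm:strat}
Let $p=(x,t)$, $[t-2r^2,t]\subseteq I$, $\N_p(r^2)\ge-Y$ and $0<\sigma<\delta$. There are at most $C(Y,\delta)\sigma^{-\delta}$ balls $P^*(q_j;\sigma r)$ such that every point of $P^*(p;r)$ outside them is, for some $r'\in(\sigma r,\delta r)$, both $(\delta,r')$-selfsimilar and either $(\delta,r')$-static or $(\delta,r')$-split.
\end{Theorem}

\subsection{Limits of Non-Collapsed Flows}
The next statement combines the compactness theory of \cite{B2} with \cite[Theorems 2.5, 2.18, 2.46, 15.45, 15.50 and Propositions 7.1, 12.1]{B3}.

\begin{Theorem}\label{thm:limit}
Let $p_i=(x_i,0)$ be $(\delta_i,1)$-selfsimilar points of Ricci flows $(M_i,g_{i,t})$, with $\delta_i\to0$ and $\N_{p_i}(1)\ge-Y$. After passing to a subsequence, there is a complete connected orbifold $(X,g)$ with isolated singularities, carrying a function $f$ such that $Rc+\nabla^2f=\frac12g$ and $\nu=(4\pi)^{-2}e^{-f}dg$ has mass one, with the following properties.
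\begin{enumerate}[label=\textup{(\alph*)}]
\item There are embeddings $\psi_i$ of an exhaustion of $X_{\rm reg}$ into $M_i$ such that $\psi_i^*g_{i,t}$ and $\psi_i^*\nu_{p_i;t}$ converge in $C^\infty_{\rm loc}(X_{\rm reg}\times(-\infty,0))$ to the selfsimilar flow and measures which equal $g$ and $\nu$ at time $-1$.
\item $\N_{p_i}(\tau)\to\int f\,d\nu-2$ for every $\tau>0$.
\item If the $p_i$ are $(\delta_i,1)$-static, then $Rc_g=0$. If they are $(\delta_i,1)$-split, then $X$ splits off a line isometrically.
\end{enumerate}
\end{Theorem}

The maps in (a) are the restrictions to time $-1$ of Bamler's spacetime embeddings, which preserve $\partial_t$ in the limit.

\subsection{Bounded Geometry}
A metric $h$ is \emph{$\sigma$-regular at $y$} if $|Rm|\le\sigma^{-2}$ on $B_h(y,\sigma)$ and $\operatorname{inj}_h(y)\ge\sigma$. This depends only on the restriction of $h$ to that ball. We use three standard facts.
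\begin{enumerate}[label=(R\arabic*)]
\item A metric on $A_\Gamma(a-\frac12,b+\frac12)$, $a\ge1$, which is within a small universal constant of $g_\Gamma$ in $C^2$ is $c(|\Gamma|)$-regular on $A_\Gamma(a,b)$. This follows from the injectivity radius estimate of \cite{CGT}.
\item There is $\epsilon_0>0$ such that, if $[t-2r^2,t]\subseteq I$ and $\N_{x,t}(r^2)\ge-\epsilon_0$, then $g_t$ is $cr$-regular at $x$. This follows from \cite[Theorems 6.1 and 10.2]{B1} and \cite{CGT}.
\item Suppose that a metric $h$ on $M$ is $\sigma$-regular on $X\subseteq M$, and that the $\sigma$-neighborhood of $X$ has volume at most $V$. Then this neighborhood contains an open set $\Omega\supseteq X$ of one of $C(\sigma,V)$ diffeomorphism types.
\end{enumerate}
Fact (R3) is the local form of Cheeger's theorem \cite{Ch}; compare \cite[Theorem 8.4]{CN}. Its hypotheses give a cover of $X$ by boundedly many harmonic charts with uniform estimates, which is all that the usual proof requires.

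\section{Caps}\label{sec:caps}

In this section we show that almost symmetric points of a K\"ahler Ricci flow are enclosed by almost flat necks. We first identify the possible limits.

\begin{Lemma}[Flat Limits]\label{lem:flat}
In Theorem \ref{thm:limit}, suppose that the flows are K\"ahler and that the $p_i$ are $(\delta_i,1)$-symmetric. Then $X=\R^4/\Gamma$ and $f=\frac14|z|^2-\log|\Gamma|$, so that $\N_{p_i}(\tau)\to-\log|\Gamma|$. Moreover $\psi_i^*g_{i,t}\to g_\Gamma$ locally smoothly on $(X\setminus\{0\})\times(-\infty,0]$.
\end{Lemma}

\begin{proof}
We claim that $X$ is Ricci flat. By Theorem \ref{thm:limit}(c) we may assume that $X$ splits off a line. Its singularities are isolated, so it has none. The parallel complex structures $\psi_i^*J_i$ subconverge smoothly to a parallel complex structure $J$. If $V$ is the parallel field along the line, then $JV$ is also parallel. Hence the universal cover of $X$ is a K\"ahler product $\Sigma\times\mathbb C$. Here $\Sigma$ is a complete two-dimensional shrinker, so it is flat or a round sphere of area $8\pi$ (see \cite{BM}).

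In the second case we have a holomorphic map $u:\mathbb{CP}^1\to X$ of area $8\pi$ with $u^*TX=\mathcal O(2)\oplus\mathcal O$. Since $H^1(\mathbb{CP}^1,u^*TX)=0$, the linearized Cauchy--Riemann operator at $u$ is onto. The implicit function theorem (see \cite[Chapter 3]{MS}) gives $J_i$-holomorphic maps $u_i:\mathbb{CP}^1\to M_i$ with $\psi_i^{-1}\circ u_i\to u$. The class $c_1(M_i)$ has degree $2$ on $u_i$, and $\frac{d}{dt}[\omega_{i,t}]=-4\pi c_1(M_i)$. So the area of $u_i$ at time $t$ is $8\pi+o(1)-8\pi(t+1)$. This is negative at $t=1$, which is absurd, and the claim follows.

Now $\nabla^2f=\frac12g$, so the flow of $-\nabla f$ contracts $X$ by homotheties to the minimum point of $f$. Hence $X$ is its own tangent cone $\R^4/\Gamma$ at that point, and the normalization of $\nu$ determines $f$. Finally, pseudolocality \cite[Theorem 10.3]{P} and Shi's estimates bound the curvature and its derivatives on compact subsets of $X\setminus\{0\}$ up to time $0$. So the convergence extends to that time.
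\end{proof}

The next definition involves universal constants $L$ and $\xi$. We fix $L\ge2$ in Lemma \ref{lem:cap}, whose proof works for every $\xi$. We then fix a constant $D=D(L)$ in Lemma \ref{lem:cross}, and finally take $\xi\le(100D)^{-1}$ sufficiently small in terms of $D$. Put $\delta_0=\min\{\epsilon_0,\frac12L^{-2}\}$.

\begin{Definition}\label{def:cap}
Let $p=(x,t)$, $\delta\le\delta_0$ and $[t-\delta^{-1}r^2,t+\delta^{-1}r^2]\subseteq I$. A \emph{$\delta$-cap} of \emph{order} $m\ge1$, \emph{scale} $r$ and \emph{center} $p$ is a compact connected domain $Z\subseteq M$ containing $x$, together with an embedding $\psi:A_\Gamma(\frac12,\xi^{-1})\to M$, where $|\Gamma|=m$. We require that $\psi^{-1}(Z)=A(\frac12,1)$, that $\partial Z=\psi(\{|z|=1\})$, and that
\begin{enumerate}[label=(C\arabic*)]
\item $\|r^{-2}\psi^*g_s-g_\Gamma\|_{C^2}\le\xi$ for all $s\in[t-10r^2,t]$;
\item $W_{t-2r^2}(p,q)<Lr$ for all $q\in Z\times[t-r^2,t]$;
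\item $|\N_p(\tau)+\log m|\le\delta$ for all $\tau\in[\delta r^2,\delta^{-1}r^2]$.
\end{enumerate}
A \emph{cap} is a $\delta_0$-cap. For $1\le\lambda\le\xi^{-1}$ we write $Z(\lambda)=Z\cup\psi(A(1,\lambda))$.
\end{Definition}

\begin{Lemma}[Existence of Caps]\label{lem:cap}
There is a universal $L$ for which the following is true. Given $Y<\infty$ and $\delta\le\delta_0$, there is $\delta'>0$ such that, in a K\"ahler Ricci flow, every $(\delta',r)$-symmetric point $p$ with $\N_p(r^2)\ge-Y$ is the center of a $\delta$-cap of scale $r$.
\end{Lemma}

\begin{proof}
It suffices to take a sequence as in Lemma \ref{lem:flat} and to find a cap of scale $1$ at $p_i$ for large $i$. Conditions (C1) and (C3) hold by that lemma, so we must find $Z$ and verify (C2). We drop the index $i$ and identify annuli with their images under $\psi$. We will choose a large universal $\ell$, then a small $a=a(Y)$, and then take $i$ large.

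Let $q=(y,s)$ with $s\in[-1,0]$, and write $\nu_q=\nu_{q;-2}$. Apply \eqref{eq:duhamel} to radial cutoff functions with Laplacian at most $C\ell^{-2}$ in absolute value. For large $\ell$ this gives
\begin{align}
y\in\{|z|=5\ell\}&\ \Longrightarrow\ \nu_q(A(4\ell,6\ell))>\tfrac12,\label{eq:a}\\
\nu_q(A(2\ell,3\ell))\ge\tfrac12&\ \Longrightarrow\ y\in A(\ell,4\ell).\label{eq:b}
\end{align}
Take $\phi:M\to[0,1]$ supported in $A(a,3\ell)$ and equal to $1$ on $A(2a,2\ell)$, with $|\nabla\phi|\le C/a$ on $A(a,2a)$ and $|\nabla\phi|\le C/\ell$ on $A(2\ell,3\ell)$. Put $u(q)=\int\phi\,d\nu_q$. Since $\nu_p$ converges to the Gaussian centered at the vertex, $u(p)>\frac12$.

Suppose that $u(q)\ge\frac12$. Then $\nu_p$ and $\nu_q$ both give mass at least $\frac12$ to $E=A(a,3\ell)$, which has diameter at most $7\ell$. By Proposition \ref{prop:heat}(b), the mean distance to $E$ is at most $C$ for each measure. Hence
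\begin{equation}\label{eq:L}
u(q)\ge\tfrac12\ \Longrightarrow\ W_{-2}(p,q)<L:=7\ell+C.
\end{equation}

Suppose that $u(q)=\frac12$. By \eqref{eq:L} and Proposition \ref{prop:heat}(d),(e), the density of $\nu_q$ is at most $C(Y)$, so $\nu_q(A(a,2a))\le C(Y)a^4$. The Poincar\'e inequality gives
\[
\tfrac14\,\nu_q\big(\{\phi=0\}\cup\{\phi=1\}\big)\le\int\big(\phi-\tfrac12\big)^2d\nu_q\le C\ell^{-2}+C(Y)a^2.
\]
For large $\ell$ and small $a$ it follows that $\nu_q(A(2\ell,3\ell))\ge\frac12$, and then $y\in A(\ell,4\ell)$ by \eqref{eq:b}.

Thus $u\ne\frac12$ on $(M\setminus U)\times[-1,0]$, where $U=\{1<|z|<5\ell\}$. Also $x\notin U$. Otherwise \eqref{eq:duhamel} would give $\nu_{p;-\theta}(A(\frac12,6\ell))\ge1-C\theta$, which contradicts the Gaussian limit for a fixed small $\theta$.

Since $M$ is connected, each component of $M\setminus U$ contains one of the two boundary components of $U$. By \eqref{eq:a}, we have $u<\frac12$ at all times in $[-1,0]$ on the component containing $\{|z|=5\ell\}$. So $x$ lies in a different component $Z$, whose boundary is $\{|z|=1\}$, and $u>\frac12$ on $Z\times[-1,0]$. Now \eqref{eq:L} gives (C2).
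\end{proof}

\begin{Proposition}[Most Points Are Centers]\label{prop:good}
Given $Y<\infty$, $\delta\le\delta_0$ and $\kappa>0$, there is $\sigma\in(0,\delta)$ with the following property. Suppose that a K\"ahler Ricci flow is defined on $[t-2r^2,t+2r^2]$ and that $p=(x,t)$ has $\N_p(r^2)\ge-Y$. Then there are at most $\kappa/\sigma$ balls $P^*(q_j;\sigma r)$ such that every point of $P^*(p;r)$ outside them is the center of a $\delta$-cap with scale in $[\sigma r,\delta r]$ and order at most $m_0(Y)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:heat}(d), $\N_q(r^2/2)\ge-Y'$ on $P^*(p;r)$, where $Y'=Y+C$. Take $\delta'\le\delta$ from Lemma \ref{lem:cap} for $Y'$ and $\delta$. Apply Theorem \ref{thm:strat} with $\delta'$, and with $\sigma$ so small that $C(Y,\delta')\sigma^{-\delta'}\le\kappa/\sigma$. The points outside the balls are $(\delta',r')$-symmetric for some $r'\in(\sigma r,\delta' r)$, so they are centers of $\delta$-caps. By (C3) their orders are at most $e^{Y'+1}$.
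\end{proof}

We call a time \emph{good} if its slice meets none of these balls. The times which are not good have measure at most $2\kappa r^2$.

\section{Comparison and Replacement of Caps}\label{sec:compare}

The three lemmas of this section are elementary. The first says that a cap cannot stretch across a long part of the neck of another.

\begin{Lemma}[Crossing]\label{lem:cross}
There is a universal $D\ge10$ with the following property. Let $Z,Z'$ be caps with scales $r,r'$ and centers at times $t,t'$. Suppose that $r'\le2r$ and that $[t-r^2,t]$ meets $[t'-r'^2,t']$. If $Z'(4)$ meets $Z(4)$, then $Z'(4)\subseteq Z(D)$.
\end{Lemma}

\begin{proof}
Assume $r=1$. Let $s$ lie in both intervals, and put $\theta=t'-2r'^2\in[t-9,s]$. Take $\rho\in C^\infty(M)$ equal to $4$ on $Z(4)$, equal to $D$ outside $Z(D)$, and radial in between. By (C1) we can arrange that $|\nabla\rho|+|\Delta\rho|\le C$ at all times in $[t-10,t]$, with $C$ independent of $D$. For $y,y'\in Z'(4)$, conditions (C1) and (C2) for $Z'$ give $W_\theta((y,s),(y',s))\le2(L+4)r'$. By \eqref{eq:duhamel},
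\[
|\rho(y)-\rho(y')|\le C\,W_\theta((y,s),(y',s))+C\le C(L).
\]
Any $D\ge10$ with $D>C(L)+4$ will do.
\end{proof}

Given a cap $Z$, let $\widehat Z$ be the manifold obtained by attaching $A_\Gamma(\frac12,\infty)$ to $Z$ along $\psi|_{A(1/2,1)}$. We regard each $Z(\lambda)$ as a subset of $\widehat Z$. Extend the Euler vector field from $A(1,\infty)$ smoothly over $\widehat Z$. For each $\lambda\ge1$, its flow gives a diffeomorphism $S_\lambda$ of $\widehat Z$ which equals $z\mapsto\lambda z$ on $A(1,\infty)$.

\begin{Definition}
A cap $Z$ is \emph{$B$-tame} if $\widehat Z$ carries a metric $h$ which is $B^{-1}$-regular everywhere, equals $g_\Gamma$ on $A(1,\infty)$, and satisfies $\vol_h(Z)\le B$.
\end{Definition}

The second lemma shows that tameness passes along a neck with no loss in the constant.

\begin{Lemma}[Exchange]\label{lem:exchange}
Let $Z$ be a cap of order $m\ge2$ and scale $r$, centered at time $t$. Let $Z'$ be a cap of order $m$ and scale $r/2$, centered in $Z\times[t-r^2,t]$. If $Z'$ is $B$-tame, then so is $Z$.
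\end{Lemma}

\begin{proof}
It suffices to find a diffeomorphism $\widehat Z\to\widehat Z'$ which restricts to an isometry $A_\Gamma(1,\infty)\to A_{\Gamma'}(1,\infty)$. We work at the time of the center of $Z'$, when (C1) holds for both caps.

Lemma \ref{lem:cross} gives $Z'\subseteq Z(D)$ and $Z\subseteq Z'(D)$. So $\psi(A(2D,3D))$ misses $Z'$. It lies within distance $7D\cdot r/2$ of $Z$, and hence in $Z'(9D)$. Therefore $\psi'^{-1}\circ\psi$ is defined on $A_\Gamma(2D,3D)$. Lift it to a map $T$ from the simply connected shell $\{2D\le|z|\le3D\}\subseteq\R^4$ to $\R^4$. Then $T(\gamma z)=\gamma'T(z)$ for a homomorphism $\gamma\mapsto\gamma'$ from $\Gamma$ to $\Gamma'$.

By (C1), $\frac12dT$ is within $C\xi$ of $O(4)$ at every point, and the transformation law for Christoffel symbols gives $|d^2T|\le C\xi$. Thus $dT$ is within $CD\xi$ of its mean $Q$ over the shell, and $Q\gamma=\gamma'Q$. As $Q$ is invertible, the homomorphism is injective, and so bijective. The orthogonal factor $O$ in the polar decomposition of $Q$ also satisfies $O\gamma=\gamma'O$. The mean of $T$ is fixed by $\Gamma'\neq\{1\}$, so it vanishes. It follows that
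\[
\|T-2O\|_{C^1}\le CD^2\xi.
\]

Let $\chi$ be a radial cutoff, compactly supported in the open shell and equal to $1$ near $|z|=5D/2$. The map $T+\chi(2O-T)$ is equivariant and $C^1$-close to $2O$, so it descends to a local diffeomorphism $T_1$ of the quotients. Define $F:M\to M$ to be $\psi'\circ T_1\circ\psi^{-1}$ on $\psi(A(2D,3D))$ and the identity elsewhere. This is a local diffeomorphism homotopic to the identity, hence a diffeomorphism.

The map $F$ takes $\partial Z(5D/2)$ to $\partial Z'(5D)$ and respects the inner sides. Since $M$ is connected, it takes $Z(5D/2)$ onto $Z'(5D)$. Extend this restriction by $2O$ to a diffeomorphism $\widehat F:\widehat Z\to\widehat Z'$. Then $(S'_{5D})^{-1}\circ\widehat F\circ S_{5D/2}$ equals $O$ on $A(1,\infty)$.
\end{proof}

The third lemma inserts tame metrics into a time slice. By (R1) and (R2), for each $m_0$ there is $c_0=c_0(m_0)\in(0,1)$ with the following two properties. For a cap of order at most $m_0$ and scale $r$, the metrics in (C1) are $c_0r$-regular on $\psi(A(1,\xi^{-1}-1))$. For a cap of order $1$, scale $r$ and center $(x,t)$, the metric $g_t$ is $c_0r$-regular at $x$.

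\begin{Lemma}[Replacement]\label{lem:replace}
Given $m_0$, $B$ and $\sigma$, there is $B'<\infty$ with the following property. Let $t\in I$ and $X\subseteq M$. Suppose that each point of $X\times\{t\}$ is the center of a cap with order at most $m_0$ and scale in $[\sigma,1]$, which is $B$-tame unless its order is $1$. Then there are finitely many of these caps $Z_j$, and a metric $h$ on $M$ equal to $g_t$ outside $E=\bigcup_jZ_j(4)$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h$ is $(1/B')$-regular on $X\cup E$, and also wherever $g_t$ is $c_0\sigma$-regular;
\item $\vol_h(E)\le B'\vol_{g_t}(E)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X_0\subseteq X$ be the set where $g_t$ is not $c_0\sigma$-regular. The caps at these points have order at least $2$, so they are tame. Choose successively $y_k\in X_0\setminus\bigcup_{j<k}Z_j$ whose cap $Z_k$ has scale $r_k$ at least half the supremum of the scales over this set.

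If $j<k$, then $r_k\le2r_j$. Moreover $y_k\notin Z_j(D)$, because $g_t$ is $c_0\sigma$-regular on $Z_j(D)\setminus Z_j$. By Lemma \ref{lem:cross} the sets $Z_k(4)$ are pairwise disjoint. Each has volume at least $r_k^4/m_0\ge\sigma^4/m_0$. So the process stops, and then $X_0\subseteq\bigcup_jZ_j$.

Let $h_j$ be a tame metric on $\widehat Z_j$. Put $h=r_j^2h_j$ on $Z_j(2)$ and $h=g_t$ outside $\bigcup_jZ_j(3)$, and interpolate with a radial cutoff in between. Then $r_j^{-2}\psi_j^*h$ is within $C\xi$ of the flat metric in $C^2$ on $A(1,4)$. So $h$ is regular at a controlled scale on $Z_j(\frac32)$ by tameness, and on $\psi_j(A(\frac32,\frac72))$ by (R1). Around any other point, $h=g_t$ on the ball of radius $\sigma/4$. This proves (a). Part (b) holds because $\vol_h(Z_j(4))\le(B+C)r_j^4$.
\end{proof}

\section{Tameness of Caps}\label{sec:induction}

We now come to the main step.

\begin{Proposition}\label{prop:tame}
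For every $m\ge2$ there are $\delta_m>0$ and $B_m<\infty$ such that every $\delta_m$-cap of order $m$ in a K\"ahler Ricci flow is $B_m$-tame.
\end{Proposition}

\begin{proof}
Assume the statement for the orders $2,\dots,m-1$; for $m=2$ this assumes nothing. All constants below depend only on $m$. Put $\delta_*=\min\{\delta_0,\frac1{10m}\}$. There is $\eta\in(0,\delta_*)$ with the following property.
\begin{itemize}
\item[$(*)$] Let $q_1,q_2$ be points at times $s_1,s_2$, where $\frac12r^2\le s_2-s_1\le r^2$ and $[s_1-\eta^{-1}r^2,s_2+\eta^{-1}r^2]\subseteq I$. Suppose that $W_{s_1-2r^2}(q_1,q_2)\le2Lr$, and that $|\N_{q_j}(\tau)+\log m|\le\eta$ for $j=1,2$ and all $\tau\in[\eta r^2,\eta^{-1}r^2]$. Then $q_1$ is the center of a $\delta_*$-cap of order $m$ and scale $r/2$.
\end{itemize}
Indeed, by Theorem \ref{thm:pinch} both points are almost selfsimilar at scale $r/2$, and $q_1$ is almost static. Lemma \ref{lem:cap} gives a $\delta_*$-cap at $q_1$. Its order $m'$ satisfies $|\log m'-\log m|\le2\delta_*$ by (C3), so $m'=m$.

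Let $Z_0$ be a $\delta_m$-cap of order $m$, normalized to have scale $1$ and center $p_0$ at time $0$. Take $\delta_m\le\eta/3$ small. Proposition \ref{prop:heat}(d), with $\theta=-2$, $s=-1/(2\delta_m)$ and $R_0=4\delta_m$, then gives
\begin{equation}\label{eq:floor}
\N_q(\eta^{-1})\ge-\log m-\eta\quad\text{whenever }q\in M\times[-2,0]\text{ and }W_{-2}(p_0,q)\le2L.
\end{equation}

\smallskip
\emph{Step 1: descent.} Consider chains $Z_0,Z_1,\dots,Z_k$ of $\delta_*$-caps of order $m$, with scales $r_j=2^{-j}$ and centers $p_j$ at times $t_j$, such that
\[
p_{j+1}\in Q_j:=Z_j\times[t_j-r_j^2,t_j].
\]
By induction on $j$ we have $t_j-2r_j^2\ge-2$. Summing (C2) along the chain shows that \eqref{eq:floor} applies to every $q\in Q_k$. On the other hand $\N_{p_k}(r_k^2)\le-\log2+\delta_*$, whereas $\N_q(\tau)\to0$ as $\tau\to0$, uniformly for $q\in M\times[-2,0]$ by Dini's theorem. So the length of such chains is bounded, by a number depending on the flow. Fix a chain of maximal length. By Lemma \ref{lem:exchange}, it suffices to show that its last cap $Z_k$ is $B_m$-tame.

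\smallskip
\emph{Step 2: a time with only smaller orders.} We have $Q_k\subseteq P^*(p_k;Lr_k)$ by (C2). Apply Proposition \ref{prop:good} to this ball with
\[
Y=\log m+1,\qquad\delta=\min\{\eta/L,\delta_2,\dots,\delta_{m-1}\},\qquad\kappa=(10L^2)^{-1}.
\]
The times which are not good have measure at most $r_k^2/5$. So there are good times $s_1$ in the first quarter and $s_2$ in the last quarter of $[t_k-r_k^2,t_k]$. Every point of $Z_k\times\{s_1,s_2\}$ is the center of a $\delta$-cap with scale in $[\sigma r_k,\eta r_k]$.

Suppose that, for both $j=1,2$, some $q_j\in Z_k\times\{s_j\}$ has such a cap of order at least $m$. By (C3) and monotonicity, $\N_{q_j}(\eta r_k^2)\le-\log m+\eta$. Together with \eqref{eq:floor} and (C2), this verifies the hypotheses of $(*)$ with $r=r_k$. So the chain can be prolonged, which is a contradiction. Hence, for some $s\in\{s_1,s_2\}$, all these caps centered in $Z_k\times\{s\}$ have order less than $m$. Those of order at least $2$ are tame by the induction hypothesis.

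\smallskip
\emph{Step 3: the metric.} Rescale so that $r_k=1$. Apply Lemma \ref{lem:replace} at time $s$ with $X=Z_k$ and $m_0=m$. By Lemma \ref{lem:cross} the set $E$ lies in $Z_k(D)$. So the resulting metric $h$ equals $g_s$ outside $Z_k(D)$, and it is $c(m)$-regular on $Z_k(3D)$. By (C1), (C2) and Proposition \ref{prop:heat}(f), the $g_s$-volume of $Z_k(3D)$ is bounded. Hence its $h$-volume is at most $C(m)$.

Interpolating between $h$ and $g_\Gamma$ on $A(2D,3D)$, we obtain a metric $\widehat h$ on $\widehat Z_k$. It is $c(m)$-regular everywhere, equals $g_\Gamma$ on $A(3D,\infty)$, and gives $Z_k(3D)$ volume at most $C(m)$. The metric $(3D)^{-2}S_{3D}^*\widehat h$ shows that $Z_k$ is $B_m$-tame.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Consider a flow as in Theorem \ref{thm:main}. Put $p_0=(x_0,0)$ and $w_t(y)=W_{-2}(p_0,(y,t))$. This function is continuous in $(y,t)\in M\times[-\frac32,1]$ and is $1$-Lipschitz for $g_t$. We have
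\[
P^*_t(p_0;1)\subseteq\{w_t<1\},\qquad\{w_t<2\}=P^*_t(p_0;2,2,2)\subseteq P^*_t(p_0;2).
\]
Since $\N_{p_0}(4)\ge-Y-C$ by Proposition \ref{prop:heat}(d), Proposition \ref{prop:good} applies to $P^*(p_0;2)$, with orders at most some $m_0=m_0(Y)$. Fix $\delta\le\min\{\delta_0,\delta_2,\dots,\delta_{m_0}\}$ with $2(L+5)\delta\le\frac1{10}$.

The case $a=1$ of the next proposition is already \cite[Theorem 1.1]{F}.

\begin{Proposition}\label{prop:most}
For every $\epsilon>0$ there is a set $K$ with $|K|<\epsilon$ such that the following holds. For all $t\in[-\frac32,1]\setminus K$ and $a\in[1,\frac32]$, there is an open set $\Omega$ of one of $C(Y,\epsilon)$ diffeomorphism types with
\[
\{w_t<a\}\subseteq\Omega\subseteq\{w_t<a+\tfrac1{10}\}.
\]
\end{Proposition}

\begin{proof}
Apply Proposition \ref{prop:good} with $\kappa=\epsilon/10$, and let $K$ be the set of times which are not good. For $t\notin K$, Proposition \ref{prop:tame} allows us to apply Lemma \ref{lem:replace} to $X=\{w_t<a\}$. This gives $h$, $E$ and $B'=B'(Y,\epsilon)$. The caps have scale at most $2\delta$, so (C1) and (C2) give $w_t<a+2(L+4)\delta$ on $E$.

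Put $\sigma'=\min\{1/B',\delta\}$. Since $h=g_t$ outside $E$, the $\sigma'$-neighborhood of $X\cup E$ with respect to $h$ lies in $\{w_t<a+\frac1{10}\}$. Its $h$-volume is at most $C(1+B')$, by Proposition \ref{prop:heat}(f) and Lemma \ref{lem:replace}(b). As $h$ is $\sigma'$-regular on $X\cup E$, fact (R3) provides $\Omega$.
\end{proof}

To remove the exceptional times, we compare each time with a slightly earlier good one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:good} to $P^*(p_0;2)$ with $\kappa=\frac1{100}$, and let $\sigma=\sigma(Y)$ be the resulting constant. On each of the exceptional balls, the values of $w$ at times in $[-\frac32,1]$ lie in an interval of length $4\sigma$. These intervals have total length at most $\frac4{100}$, so we may choose $a_1\in(1.1,1.2)$ and $a_2\in(1.7,1.8)$ outside all of them. If $s\in[-\frac32,1]$ and $w_s(y)\in\{a_1,a_2\}$, then $(y,s)$ is the center of a cap with scale in $[2\sigma,2\delta]$. Hence (C2) gives
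\begin{equation}\label{eq:slow}
|w_{s'}(y)-w_s(y)|<2L\delta\le\tfrac1{10}\qquad\text{for all }s'\in[s-\sigma^2,s].
\end{equation}

Let $t\in[-1,1]$. By Proposition \ref{prop:most} with $\epsilon=\sigma^2$, there are a time $t'\in[t-\sigma^2,t]$ and an open set $\Omega$ of one of $C(Y)$ types such that
\[
\{w_{t'}<1.4\}\subseteq\Omega\subseteq\{w_{t'}<1.5\}.
\]
If $w_t(y)<1$ and $w_{t'}(y)\ge1.4$, then $w_s(y)=a_1$ for some $s\in[t',t]$, which contradicts \eqref{eq:slow}. If $w_{t'}(y)<1.5$ and $w_t(y)\ge2$, then $w_s(y)=a_2$ for some $s\in[t',t]$, which again contradicts \eqref{eq:slow}. Therefore $\{w_t<1\}\subseteq\Omega\subseteq\{w_t<2\}$, and we may take $\Omega_t=\Omega$.
\end{proof}

\end{document}
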